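\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\dSet}{\mathsf{dSet}}
\newcommand{\dTop}{\mathsf{dTop}}
\newcommand{\tOp}{\mathsf{tOp}}
\newcommand{\sOp}{\mathsf{sOp}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
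\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\OF}{\Omega_{\mathcal{F}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Equivariant dendroidal sets and operads for topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Quillen equivalence between equivariant dendroidal sets and equivariant operads with norm maps for every locally compact group, and also in the global setting. This extends a theorem of Bonventre and Pereira for finite groups. For compact Lie groups we further show that it suffices to use operads whose colors form a disjoint union of orbits. For arbitrary discrete groups we show that the usual homotopy coherent nerve is a right Quillen equivalence.
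\end{abstract}

\tableofcontents

\section{Introduction}

Cisinski and Moerdijk \cite{CM13} proved that dendroidal sets and simplicial operads have the same homotopy theory. The series of papers \cite{Per18,BP20,BPa,BPb} extended this to operads with norm maps. Its final result \cite[Thm.~I]{BPb} is a Quillen equivalence
\begin{equation}\label{BP}
W_!\colon \dSet^G\rightleftarrows \sOp^G\colon hcN
\end{equation}
for each \emph{finite} group $G$. This paper removes the finiteness hypothesis.

We first recall the role of norm maps. Let $\OO$ be a single colored operad in $G$-spaces, let $H\le G$ be closed, and let $\Gamma$ be the graph of a continuous homomorphism $H\to\Sigma_n$. A point of $\OO(n)^\Gamma$ acts on an algebra $X$ by an $H$-map $X^n\to X$, where $H$ also permutes the factors. Following Blumberg and Hill \cite{BH15}, one studies operads up to \emph{graph equivalence}, that is, up to maps inducing weak equivalences on all the $\OO(n)^\Gamma$. This makes sense for any topological group. The little disks and linear isometries operads, for instance, are defined for all compact Lie groups.

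When $G$ is not discrete, both sides of \eqref{BP} must be adapted. On the right, a connected group acts trivially on any set of colors, so an operad with a set of colors cannot model the free operad on one color. We therefore use the category $\tOp^G$ of topological $G$-operads with a $G$-\emph{space} of colors. On the left, we let $\dSet^G$ consist of the dendroidal sets with an action of the dendroidal group $T\mapsto\mathsf{Top}(\Delta^T,G)$, where $\Delta^T$ is the simplex spanned by the edges of $T$. For discrete $G$ this is the usual category of $G$-objects. Our main result is the following.

\begin{mainthm}\label{I}
For every locally compact Hausdorff group $G$ there are model structures and a Quillen equivalence
\[
V_!\colon\dSet^G\rightleftarrows\tOp^G\colon V^*.
\]
In $\dSet^G$ the cofibrations are generated by the boundary inclusions of $G$-trees, and the fibrant objects are those with fillers for all $G$-inner horns. A map of single colored operads is a weak equivalence in $\tOp^G$ iff it is a graph equivalence.
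\end{mainthm}

Here $V^*$ is a variant of the homotopy coherent nerve, built from the poset of faces of a tree. Spaces of colors give a great deal of freedom, and our second result shows that little of it is needed. It uses the Dwyer--Kan equivalences and Segal presheaves of \S\ref{S:segal}.

\begin{mainthm}\label{II}
Let $G$ be a compact Lie group.
\begin{enumerate}
\item[(i)] Consider the topological $G$-operads whose colors form a disjoint union of orbits. Their localization at the Dwyer--Kan equivalences is the $\infty$-category presented by $\dSet^G$.
\item[(ii)] The localization of single colored topological $G$-operads at the graph equivalences is the $\infty$-category of Segal presheaves on $G$-trees with contractible spaces of colors.
\end{enumerate}
\end{mainthm}

For discrete groups no change to \eqref{BP} is necessary.

\begin{mainthm}\label{III}
For every discrete group $G$, the category $\sOp^G$ has a Dwyer--Kan model structure, and $W_!\colon\dSet^G\rightleftarrows\sOp^G\colon hcN$ is a Quillen equivalence.
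\end{mainthm}

For finite $G$ the model structures are those of \cite{Per18,BPa}, so Theorem~\ref{III} contains \eqref{BP}. Its proof uses that \eqref{BP} is a Quillen adjunction for finite groups, but not that it is an equivalence.

We prove all three theorems for arbitrary weak indexing systems and for restricted collections of subgroups. Theorem~\ref{I} is also proved for certain topological monoids (Convention~\ref{conv}). These include Schwede's universal compact Lie group, which gives the global case.

For categories, Bergner \cite{Ber17} treats actions of discrete groups on the main models, and actions of simplicial groups on Segal categories and complete Segal spaces. Bergner and Chadwick \cite{BC15} treat complete Segal spaces for compact Lie groups. Norm maps do not appear in these settings. Operads with norms for compact Lie groups and in global homotopy theory appear in \cite{GW18,Bar22}. Hilman, Juran and Stewart \cite{HJS26} study finite index norms for compact Lie groups in parametrized higher algebra, a framework with which we make no comparison here.

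The proof of Theorem~\ref{I} compares both sides with the category $\PP$ of simplicial presheaves on $G$-trees.
\[
\begin{tikzcd}
\dSet^G\ar[dr,"\Theta"']&&\tOp^G\ar[ll,"V^*"']\ar[dl,"U"]\\
&\PP&
\end{tikzcd}
\]
First, $U$ is a right Quillen equivalence. This combines the idea of Elmendorf's theorem \cite{Elm83} with the method of Horel \cite{Hor15}, who proved the corresponding result for non-equivariant internal categories and compared them with simplicial categories. Second, $\Theta$ preserves enough colimits to define the model structure on $\dSet^G$. We find the fibrant objects by reduction to finite groups, which is possible because a group acts on a tree through a finite quotient. Third, we show that $\Theta V^*\simeq U$ and $UV_!\simeq\Theta$.

\subsection{Outline}

In \S\ref{S:trees} we introduce $G$-trees and identify the weak equivalences between Segal presheaves. In \S\ref{S:top} we build the model structure on $\tOp^G$ and prove Theorem~\ref{II}, assuming Lemma~\ref{key}. The model structure on $\dSet^G$ is built in \S\ref{S:dset}, and Theorems~\ref{I} and~\ref{III} are proved in \S\ref{S:QE}. Lastly, \S\ref{S:key} proves Lemma~\ref{key}.

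\begin{remark}
The model structures used below are defined in the following places: $\PP$ in \S\ref{S:segal}, $\tOp^G$ in Theorem~\ref{tOp}, $\dSet^G$ in Theorem~\ref{dSet}, and $\sOp^G$ in Proposition~\ref{sOp}.
\end{remark}

\section{Equivariant trees and Segal presheaves}\label{S:trees}

This section sets up the presheaves through which all our comparisons pass. Spaces are compactly generated and weak Hausdorff.

\subsection{Equivariant trees}

We follow \cite[\S2]{BPb} for the category $\Omega$ of trees. Thus $\eta$ is the tree with no vertices, $T_v$ is the corolla at a vertex $v$, and $Sc[T]\subseteq\Omega[T]$ is the Segal core. A map is \emph{tall} if it preserves the root and the tuple of leaves. For a nonempty set $E$ of inner edges, the horn $\Lambda^E[T]$ is the union of all faces other than the inner faces $T-E'$ with $E'\subseteq E$.

\begin{convention}\label{conv}
We fix a topological monoid $G$ and a set $\HH$ of closed topological subgroups, stable under passage to closed subgroups of finite index. For each $H\in\HH$ we assume:
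\begin{enumerate}
\item[(a)] $H$ acts freely on $G$ from the right, and $G/H$ is Hausdorff;
\item[(b)] $\Sing(G)/\Sing(H)\to\Sing(G/H)$ is an isomorphism.
\end{enumerate}
A \emph{finite subquotient} is a group $Q=H/N$ with $H\in\HH$ and $N$ closed, normal and of finite index.
\end{convention}

\begin{example}
The closed subgroups of a locally compact Hausdorff group qualify, since $G\to G/H$ is then a fibration \cite{Skl63}. This is the setting of the introduction. For a Lie group one may also take only the compact subgroups, which gives the proper theory.

The monoid of linear isometric embeddings of $\mathbb R^\infty$, with its universal compact Lie subgroups \cite{Sch20}, also qualifies. Indeed, the pullback of $G\to G/H$ to a simplex is a compact Hausdorff free $H$-space, hence a trivial principal bundle by Gleason's theorem.
\end{example}

Let $\dTop^G$ be the category of functors from $\Omega^{op}$ to $G$-spaces. For a finite subquotient $Q=H/N$ and $A\in\dSet^Q$ we have $G\times_HA\in\dTop^G$. By (a), it is levelwise the covering of $G/H$ associated with the principal $Q$-covering $G/N\to G/H$.

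\begin{definition}
A \emph{$G$-tree} is a pair $\bT=(H,T)$, where $H\in\HH$ and $T$ is a tree with a continuous $H$-action. For $Y\in\dTop^G$ we put
\[
\Omega[\bT]=G\times_H\Omega[T],\qquad Y(\bT)=Y(T)^H,
\]
so that $Y(\bT)$ is the space of maps $\Omega[\bT]\to Y$. The objects $\Omega[\bT]$ span a full topological subcategory $\Omega_G\subseteq\dTop^G$. A vertex $v$ with stabilizer $H_v$ gives a $G$-corolla $\bT_v=(H_v,T_v)$.

A \emph{weak indexing system} is a full subcategory $\OF\subseteq\Omega_G$, whose objects we call \emph{admissible}, with two properties. A $G$-tree that maps to an admissible one is admissible, and $\bT$ is admissible whenever all the $\bT_v$ are.
\end{definition}

We fix $\OF$ throughout, the main case being $\OF=\Omega_G$. The linear trees $(H,[n])$ are always admissible. Each finite subquotient $Q=H/N$ inherits a weak indexing system in the sense of \cite[\S6]{BPb}, consisting of the $Q\cdot_{K/N}T$ with $(K,T)$ admissible. We always equip $Q$ with this system.

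\begin{theorem}[{\cite{Per18}; see \cite[\S2.3, \S6]{BPb}}]\label{Per}
For finite $Q$, the category $\dSet^Q$ has a cofibrantly generated model structure whose cofibrations are generated by the boundary inclusions of admissible trees. An object is fibrant iff it has fillers for the horns $\Lambda^E[T]$ with $T$ admissible and $E$ invariant. A map of fibrant objects is a fibration iff it lifts against these horns and induces isofibrations on the homotopy categories of all fixed point quasicategories.
\end{theorem}

The cofibrant objects are called \emph{normal}. They are those in which the stabilizer of each dendrex is the graph of an admissible action \cite[\S9]{Per18}. Hence an object mapping to a normal one is normal. By the skeletal filtration, a monomorphism of normal objects is a relative cell complex.

\subsection{Segal presheaves}\label{S:segal}

Let $\PP$ be the category of simplicial presheaves on $\Sing\OF$. Its projective model structure presents the $\infty$-category of presheaves on $\OF$, and we call its weak equivalences \emph{level equivalences}. Define
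\[
U\colon\dTop^G\to\PP,\qquad UY(\bT)=\Sing Y(\bT).
\]
The representables are the $y\bT=U\Omega[\bT]$. For $A\in\dSet^Q$ we write $\langle A\rangle=U(G\times_HA)$.

Call a functor with values in presheaves \emph{cellular} if it sends coproducts, pushouts along monomorphisms and unions of chains to levelwise homotopy colimits. The functor $\langle-\rangle$ is cellular, since $G\times_H-$ sends monomorphisms to levelwise inclusions of summands.

For $X\in\PP$ put $cX(\bT)=\prod_{[e]}X(H_e,\eta)$, where $[e]$ runs over the $H$-orbits of edges. Let $X_H$ be the simplicial space $X(H,[\bullet])$.

\begin{definition}
A presheaf $X$ is \emph{Segal} if the left square below is homotopy cartesian for all admissible $\bT$. It is \emph{complete} if in addition each $X_H$ is complete in the sense of \cite{Rez01}.
\[
\begin{tikzcd}
X(\bT)\ar[r]\ar[d]&\prod_{[v]}X(\bT_v)\ar[d]&X(\bC)\ar[r]\ar[d]&X'(\bC)\ar[d]\\
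cX(\bT)\ar[r]&\prod_{[v]}cX(\bT_v)&cX(\bC)\ar[r]&cX'(\bC)
\end{tikzcd}
\]
A map $X\to X'$ of Segal presheaves is a \emph{Dwyer--Kan equivalence} if the right square is homotopy cartesian for all admissible corollas $\bC$, and each $X_H\to X'_H$ is essentially surjective.
\end{definition}

Let $\JJ^m$ be the dendroidal set whose $T$-dendrices are the labelings of the edges of $T$ by $\{0,\dots,m\}$. We give it the trivial action, and also write $\JJ^m$ for $U\JJ^m$. Its linear part $J^m=\eta\times\JJ^m$ is the nerve of the contractible groupoid on $m+1$ objects.

The Segal presheaves are the objects that are local for the maps $\langle Sc[T]\rangle\to y\bT$. We call the resulting local equivalences \emph{Segal equivalences}. Localizing further at $\langle\eta\rangle\to\langle J^1\rangle$ for all $H\in\HH$ gives the \emph{Rezk model structure} on $\PP$, whose local objects are the complete Segal presheaves. We call its weak equivalences \emph{Rezk equivalences}, and write $L$ for the localization functor of $\infty$-categories.

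\subsection{Dwyer--Kan equivalences}

The next two proofs attach dendrices one $H$-orbit at a time, in the manner of \cite[\S3]{BP20}. In each case the stabilizer $K$ of the isomorphism class of a dendrex acts on its tree $S$. The $G$-tree $(K,S)$ maps to $(H,T)$, and is therefore admissible.

\begin{lemma}[{cf.~\cite[Prop.~3.22]{BP20}}]\label{horns}
If $(H,T)$ is admissible and $E$ is invariant, then $\langle\Lambda^E[T]\rangle\to\langle\Omega[T]\rangle$ is a Segal equivalence.
\end{lemma}

\begin{proof}
We induct on the number of vertices. Let $\Lambda[T]$ be the horn at all inner edges, which is the union of the proper outer faces. It is obtained from $Sc[T]$ by attaching, in order of size, the proper outer faces $S$ with at least two vertices along $\Lambda[S]$. Next, $\Lambda^E[T]$ is obtained from $\Lambda[T]$ by attaching, in order of size, the faces $T-D$ along $\Lambda^E[T-D]$. Here $D$ runs over the nonempty sets of inner edges disjoint from $E$. So $\langle Sc[T]\rangle\to\langle\Lambda^E[T]\rangle$ is a Segal equivalence, and 2-out-of-3 applies.
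\end{proof}

\begin{lemma}\label{pad}
Let $(H,T)$ be admissible. Let $A\subseteq\Omega[T]\times\JJ^m$ be the union of $\Omega[T]\times\{0\}$ and the $e\times J^m$, for $e$ an edge of $T$. Then $\langle A\rangle\to y\bT\times\JJ^m$ is a Segal equivalence.
\end{lemma}

\begin{proof}
A dendrex of $\Omega[T]\times\JJ^m$ is a map $S\to T$ with a labeling of the edges of $S$. It has no nontrivial automorphisms. Call a vertex of $S$ \emph{essential} unless it is unary and its two edges have the same image. Call the dendrex \emph{padded} if all edges adjacent to essential vertices have label $0$.

A nondegenerate dendrex $x$ has a padding $x^+$, again nondegenerate. It is obtained by inserting an edge labeled $0$ between each essential vertex and each adjacent edge with nonzero label.

If $x$ is a face of a padded dendrex $z$, then so is $x^+$. Indeed, an essential vertex of $x$ corresponds to a subtree of $z$ containing an essential vertex. Starting from an outer edge of this subtree with nonzero label, move inwards until the first essential vertex. The last edge traversed has label $0$, and is the edge to be inserted.

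Now let $z$ be nondegenerate and padded, with tree $S$. Let $E_z$ be the set of edges joining an essential vertex to an inessential one. Then $z\in A$ iff $E_z=\emptyset$. Suppose $E_z\neq\emptyset$. The nondegenerate dendrices with padding $z$ are exactly its faces $S-E'$ with $E'\subseteq E_z$. These are pairwise non-isomorphic, as $z$ has no automorphisms, and none lies in $A$. By the previous paragraph, none lies in another nondegenerate padded dendrex with at most as many vertices as $z$. Every other face of $z$ lies in a proper outer face or in some $S-e$ with $e\notin E_z$, and these are padded with fewer vertices.

Thus $\Omega[T]\times\JJ^m$ is obtained from $A$ by attaching these $z$, in order of size, along the horns $\Lambda^{E_z}[S]$. Lemma~\ref{horns} finishes the proof.
\end{proof}

\begin{proposition}\label{DK}
\begin{enumerate}
\item[(i)] For every $X\in\PP$, the projection $X\times\JJ^m\to X$ is a Rezk equivalence.
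\item[(ii)] A map of Segal presheaves is a Rezk equivalence iff it is a Dwyer--Kan equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
We work in the $\infty$-category of presheaves. For (i) we may take $X=y\bT$. In Lemma~\ref{pad}, the map $y\bT\to\langle A\rangle$ is a pushout of a coproduct of Rezk equivalences $\langle\eta\rangle\to\langle J^m\rangle$, and (i) follows.

For (ii) we adapt Rezk's completion. Let $X$ be Segal and put $\widehat X=|X^{\JJ^\bullet}|$. There is a contraction $\JJ^m\times\JJ^1\to\JJ^m$, so $X\to X^{\JJ^m}$ is a $\JJ^1$-homotopy equivalence. By (i), $X\to\widehat X$ is a Rezk equivalence.

By Lemma~\ref{pad}, each vertex of $[m]$ induces an equivalence
\[
X^{\JJ^m}(\bT)\simeq X(\bT)\times_{cX(\bT)}c(X^{\JJ^m})(\bT).
\]
So $X^{\JJ^\bullet}(\bT)\to c(X^{\JJ^\bullet})(\bT)$ is a cartesian transformation of simplicial spaces. Descent \cite[Thm.~6.1.3.9]{Lur09} gives
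\[
X(\bT)\simeq\widehat X(\bT)\times_{c\widehat X(\bT)}cX(\bT).
\]
The map $cX(\bT)\to c\widehat X(\bT)$ is surjective on components, and the Segal map of $\widehat X$ pulls back along it to that of $X$. Hence $\widehat X$ is Segal and $X\to\widehat X$ is a Dwyer--Kan equivalence. Moreover $\widehat X_H=|(X_H)^{J^\bullet}|$ is complete by \cite[\S14]{Rez01}.

This reduces (ii) to maps of complete Segal presheaves. A Dwyer--Kan equivalence between these is an equivalence on each $(H,\eta)$ by \cite[Prop.~7.6]{Rez01}, hence on corollas, hence on all trees. Conversely, a Rezk equivalence of local objects is a level equivalence.
\end{proof}

\section{The model structure on topological operads}\label{S:top}

Our goal here is to show that topological operads model complete Segal presheaves, and then to reduce the size of their spaces of colors.

\subsection{Existence of the model structure}

An object of $\tOp^G$ is an operad internal to $G$-spaces. It has a $G$-space $\fC$ of colors and $G$-spaces of operations $\OO(n)\to\fC^{n+1}$. We identify it with its nerve. Then $\tOp^G\subseteq\dTop^G$ is the full subcategory of those $Y$ for which $Y(T)$ is the strict fiber product of the $Y(T_v)$ over copies of $Y(\eta)$.

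By a \emph{cell attachment} we mean a pushout in $\dTop^G$ along a coproduct of maps $\Omega[\bT]\times(S^{k-1}\to D^k)$ with $\bT$ admissible.

\begin{lemma}\label{closure}
The subcategory $\tOp^G$ is reflective and contains the $\Omega[\bT]$. It is closed under coproducts, products with spaces, geometric realizations, cell attachments, and transfinite composites of closed embeddings. The functors $Y\mapsto Y(\bS)$ on $\dTop^G$ preserve these five constructions.
\end{lemma}

\begin{proof}
The subcategory is closed under limits. A map from $Y$ to an operad factors through the suboperad generated by its image, whose cardinality is bounded in terms of $Y$. So a reflection exists by the adjoint functor theorem. Forming associated coverings preserves pullbacks, so $\Omega[\bT]$ is an operad.

It remains to see that the constructions commute with pullbacks and fixed points. This is clear for the first two. Realization preserves finite products and closed embeddings \cite[Props.~A.35, A.37]{Sch18}, and on underlying sets it preserves equalizers and intersections. This settles the third. A cell attachment is a double mapping cylinder of maps $Y\leftarrow A\to B$, where $A=\coprod\Omega[\bT]\times S^{k-1}$ and $B=\coprod\Omega[\bT]$. It is thus the realization of $[n]\mapsto Y\amalg A^{\amalg n}\amalg B$, and so is covered by the previous cases. For the last construction, use that a map from a compact space factors through a stage \cite[Prop.~2.4.2]{Hov99}.
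\end{proof}

\begin{theorem}[{cf.~\cite{Hor15}}]\label{tOp}
The category $\tOp^G$ has a model structure whose weak equivalences and fibrations are created by $U$ from the Rezk model structure. The resulting adjunction $F\colon\PP\rightleftarrows\tOp^G\colon U$ is a Quillen equivalence. Moreover, $U$ has an inverse up to natural zigzags of level equivalences.
\end{theorem}

\begin{proof}
The left adjoint satisfies $F(y\bT\times K)=\Omega[\bT]\times|K|$. We claim that for a cofibration $A\to B$ in $\PP$ and any map $FA\to\OO$, the map
\begin{equation}\label{push}
B\amalg_AU\OO\longrightarrow U(FB\amalg_{FA}\OO)
\end{equation}
is a level equivalence. For a generating cofibration, Lemma~\ref{closure} shows that both sides are levelwise the same homotopy pushout. The claim then passes to pushouts, transfinite composites and retracts, by Lemma~\ref{closure} and the gluing lemma.

Relative cell complexes and their retracts are closed embeddings, and $U$ preserves transfinite composites of these. This gives the smallness required by Kan's transfer theorem \cite[Thm.~11.3.2]{Hir03}. Its acyclicity condition follows from \eqref{push}.

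Taking $A$ and $\OO$ empty shows that $B\to UFB$ is a level equivalence for cofibrant $B$. So the adjunction is a Quillen equivalence, and the required inverse is cofibrant replacement followed by $F$.
\end{proof}

\subsection{Operads with orbits of colors}

Call an operad $\OO$ \emph{homotopy Segal} if $U\OO$ is Segal. Call it \emph{locally fibrant} if $\OO(\bC)\to\prod_{[e]}\fC^{H_e}$ is a Serre fibration for each admissible corolla. An operad with discrete colors is locally fibrant, and a locally fibrant operad is homotopy Segal. By Proposition~\ref{DK}, the weak equivalences between homotopy Segal operads are the Dwyer--Kan equivalences. For single colored operads these are the graph equivalences, tested on the admissible graphs.

\begin{lemma}\label{Lie}
Let $G$ be a Lie group and let $\HH$ consist of compact subgroups. An operad whose colors form a disjoint union of orbits is homotopy Segal.
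\end{lemma}

\begin{proof}
Let $H\in\HH$ have centralizer $Z$. At a color $x\in\fC^H$ with stabilizer $K$, the manifold $\fC^H$ has tangent space $(\mathfrak g/\mathfrak k)^H=\mathfrak g^H/\mathfrak k^H$. As $\mathfrak g^H$ is the Lie algebra of $Z$, the orbit map $Z\to\fC^H$ has a local section at $x$. Hence every $Z$-map to $\fC^H$ is locally trivial. In particular, the root map $\OO(\bT)\to\fC^H$ is a fibration.

Let $r$ be the root vertex of $T$, and let $T_{\le e}$ be the subtree above an input $e$ of $r$. Then
\[
\OO(\bT)=\OO(\bT_r)\times_{\prod_{[e]}\fC^{H_e}}\prod_{[e]}\OO(H_e,T_{\le e})
\]
is a homotopy pullback. The result follows by induction on the number of vertices.
\end{proof}

The following key lemma is proved in \S\ref{S:key}.

\begin{lemma}\label{key}
Let $\OO$ be homotopy Segal with colors $\fC$. Let $f\colon\fC\to\fD$ be a $G$-map such that $f^H$ is a weak equivalence for all $H\in\HH$. There are level equivalences
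\[
\OO\longleftarrow B\OO\longrightarrow B_f\OO,
\]
natural in $(\OO,f)$ and given on colors by the identity and by $f$, with $B_f\OO$ locally fibrant.
\end{lemma}

\begin{theorem}\label{colors}
\begin{enumerate}
\item[(i)] Fix a class of $G$-spaces containing all disjoint unions of orbits $G/H$ with $H\in\HH$. Let $\mathcal C$ be the category of homotopy Segal operads with colors in this class. Then $LU$ identifies the localization of $\mathcal C$ at the Dwyer--Kan equivalences with the $\infty$-category of complete Segal presheaves.
\item[(ii)] The functor $U$ identifies the localization of single colored operads at the graph equivalences with the $\infty$-category of Segal presheaves $X$ such that all $X(H,\eta)$ are contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
For the class of all $G$-spaces, (i) follows from Theorem~\ref{tOp} and functorial fibrant replacement. For a general class, let $\OO$ be homotopy Segal, and let $\OO^\flat$ be the pullback of $B_{\mathrm{id}}\OO$ along the map of colors
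\[
\coprod_{H\in\HH}\ \coprod_{x\in\fC^H}G/H\longrightarrow\fC.
\]
Then $\OO^\flat$ is locally fibrant, so it lies in $\mathcal C$. The map $\OO^\flat\to B_{\mathrm{id}}\OO$ is surjective on $H$-fixed colors, and is a Dwyer--Kan equivalence by local fibrancy. The natural zigzag
\[
\OO\leftarrow B\OO\to B_{\mathrm{id}}\OO\leftarrow\OO^\flat
\]
lies in $\mathcal C$ whenever $\OO$ does. So $(-)^\flat$ is a homotopy inverse to the inclusion of $\mathcal C$ in all homotopy Segal operads.

For (ii), the last claim of Theorem~\ref{tOp} identifies the stated presheaves with the homotopy Segal operads having weakly contractible $\fC^H$, up to level equivalence. Lemma~\ref{key} for $f\colon\fC\to*$ gives a homotopy inverse to the inclusion of the single colored operads among these.
\end{proof}

Theorem~\ref{II} follows from Lemma~\ref{Lie} and Theorem~\ref{colors}, once Theorem~\ref{I} is proved.

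\section{The model structure on dendroidal sets}\label{S:dset}

In \S\ref{S:action} we define $\dSet^G$ and study the functor $\Theta\colon\dSet^G\to\PP$. In \S\ref{S:exist} we use $\Theta$ to build the model structure.

\subsection{Dendroidal sets with a continuous action}\label{S:action}

Let $\Delta^T$ be the topological simplex spanned by the edges of $T$. Let $\dSet^G$ be the category of dendroidal sets with an action of the dendroidal monoid $\underline G(T)=\mathsf{Top}(\Delta^T,G)$. It is a presheaf category, with representables $\underline G\times\Omega[T]$. We make it a simplicial category by setting
\[
\Map(A,X)_m=\Hom(A\times\JJ^m,X).
\]
A finite subquotient $Q=H/N$ equals $\underline H/\underline N$, so it gives an adjunction
\[
\Ind=\underline G\times_{\underline H}(-)\colon\dSet^Q\rightleftarrows\dSet^G\colon(-)^N.
\]
Here $X^N$ is the largest dendroidal subset on which $\underline N$ acts trivially. For an admissible $\bT=(H,T)$, choose $N$ acting trivially on $T$ and put $D\bT=\Ind\Omega[T]$. Its \emph{boundary} and \emph{$G$-inner horns} are $\Ind\partial\Omega[T]$ and the $\Ind\Lambda^E[T]$ with $E$ invariant.

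There is also an adjunction
\[
\delta_!\colon\dSet^G\rightleftarrows\dTop^G\colon\delta^*,\qquad\delta^*Y(T)=\mathsf{Top}(\Delta^T,Y(T)),
\]
where $\underline G$ acts pointwise. The affine extension maps $\JJ^m\to\delta^*\Delta^m$ make $\delta^*$ a simplicial functor. We have $(\delta^*Y)^N=\delta^*(Y^N)$, and Convention~\ref{conv}(b) gives $\delta^*(G\times_HA)=\Ind A$. Therefore
\[
D\bT=\delta^*\Omega[\bT],\qquad\delta_!D\bT=G\times_H(\Omega[T]\times\Delta^T).
\]
The counit $\delta_!D\bT\to\Omega[\bT]$ is the projection. It is a homotopy equivalence, since $\Delta^T$ contracts equivariantly to the root. We define
\[
\Theta\colon\dSet^G\to\PP,\qquad\Theta X(\bT)=\Map(\delta^*\Omega[\bT],X).
\]

To understand the effect of $\Theta$ on colimits, we describe it in another way. Let $\mathcal A\subseteq\dSet^G$ be the \emph{ordinary} full subcategory on the $D\bT$. Let $hX$ be the presheaf of sets $\Hom(-,X)$ on $\mathcal A$.

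\begin{lemma}[{cf.~\cite{DK84}}]\label{h}
The functor $h$ is cellular.
\end{lemma}

\begin{proof}
A dendrex $x\in X(T)$ lies in $X^N$ iff $\theta^*x$ is fixed by $\underline N(S)$ for all $\theta\colon S\to T$. By subdividing edges of $T$, we can factor $\theta$ as a face $S\to T'$ followed by a degeneracy $T'\to T$. The restriction $\underline N(T')\to\underline N(S)$ is onto, so it suffices to test degeneracies $\theta$.

The complement of a subobject is closed under degeneracies and under $\underline N$. It follows that $(-)^N$ preserves pushouts along monomorphisms. It also preserves monomorphisms, coproducts and unions of chains. The same then holds for $hX(D\bT)=X^N(T)^Q$, and these colimits of sets are homotopy colimits.
\end{proof}

Adjoining the objects $\delta_!D\bT$ to $\OF$ gives an equivalent full subcategory of $\dTop^G$, in the homotopical sense. Thus $\delta_!$ defines a functor of $\infty$-categories $\pi\colon\mathcal A\to\OF$, and an adjunction $\pi_!\dashv\pi^*$ on presheaves of spaces. By Lemma~\ref{h}, the functor
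\[
\upsilon X=\pi_!hX\simeq\hocolim_{D\bT\to X}U\delta_!D\bT
\]
is cellular.

\begin{proposition}\label{ups}
\begin{enumerate}
\item[(i)] For normal $A\in\dSet^Q$ there is a natural level equivalence $\upsilon\Ind A\simeq\langle A\rangle$.
\item[(ii)] There is a natural equivalence $L\upsilon\simeq L\Theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
The composite $\upsilon\Ind A\to U\delta_!\Ind A\to\langle A\rangle$ is a map of cellular functors. It is an equivalence when $A$ is represented by an admissible $Q$-tree, so (i) follows by skeletal induction.

For (ii), call a map of presheaves on $\mathcal A$ \emph{local} if $L\pi_!$ inverts it. The projection $B\times h\JJ^1\to B$ is local for $B=hD\bT$, by (i) and Proposition~\ref{DK}(i). By taking colimits it is local for all $B$. Hence $h$ sends simplicial homotopy equivalences to local maps. This applies to $X\to X^{\JJ^m}$ and to $\delta^*Y\to\delta^*(Y^{\Delta^m})$. Realizing over $m$, we get local maps
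\[
hX\to\Map(-,X)|_{\mathcal A}\simeq\pi^*\Theta X,\qquad
h\delta^*Y\to\Map(\delta_!-,Y)|_{\mathcal A}=\pi^*UY.
\]
For the equivalence on the left, note that $\pi^*\Theta X=\Map(\delta^*\delta_!-,X)$. The unit $D\bT\to\delta^*\delta_!D\bT$ is a section of a simplicial homotopy equivalence, namely $\delta^*$ of the counit.

Take $Y=\Omega[\bT]$. The composite $\pi_!h\delta^*Y\to\pi_!\pi^*UY\to UY$ is the equivalence $U\delta_!D\bT\to y\bT$. So the counit $\pi_!\pi^*Z\to Z$ is a Rezk equivalence for representable $Z$. Since $\pi_!\pi^*$ preserves colimits, this holds for all $Z$. Both maps in $\upsilon X\to\pi_!\pi^*\Theta X\to\Theta X$ are therefore Rezk equivalences.
\end{proof}

\subsection{Existence of the model structure}\label{S:exist}

We will repeatedly use the following criterion \cite[Prop.~7.15]{JT07}. An adjunction is Quillen if its left adjoint preserves cofibrations and its right adjoint preserves fibrations between fibrant objects.

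\begin{theorem}\label{dSet}
The category $\dSet^G$ has a combinatorial model structure whose cofibrations are generated by the boundary inclusions, and in which $f$ is a weak equivalence iff $\Theta f$ is a Rezk equivalence. Each adjunction $\Ind\dashv(-)^N$ is Quillen. Moreover:
\begin{enumerate}
\item[(i)] an object is fibrant iff it has fillers for all $G$-inner horns;
\item[(ii)] a map $f$ of fibrant objects is a fibration (resp.\ weak equivalence) iff $f^N$ is one in $\dSet^Q$ for every finite subquotient $Q=H/N$.
\end{enumerate}
\end{theorem}

\begin{proof}
For normal $A\in\dSet^Q$, the object $A\times\JJ^\bullet$ is a cosimplicial resolution of $A$. Indeed, $\JJ^m\to*$ lifts against all monomorphisms, and the latching object $\partial\JJ^m$ is the subobject of non-surjective labelings.

We apply Smith's theorem \cite[Thm.~1.7]{Bek00}. The weak equivalences are accessible because $\Theta$ is an accessible functor \cite[Cors.~A.2.6.5, A.2.6.6]{Lur09}. If $f$ lifts against the boundary inclusions, it lifts against $D\bT\times(\partial\JJ^m\to\JJ^m)$, so $\Theta f$ is a levelwise trivial fibration. Finally, cofibrations are monomorphisms and $\upsilon$ is cellular. By Proposition~\ref{ups}(ii), trivial cofibrations are thus closed under pushout and transfinite composition. So the model structure exists.

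By Lemma~\ref{horns} and Proposition~\ref{ups}, the $G$-inner horn inclusions and the maps $\underline G/\underline H\times(\eta\to J^1)$ are trivial cofibrations. Lifting against the latter implies the isofibration condition of Theorem~\ref{Per}. The criterion above now shows that $\Ind$ is left Quillen.

Call $f$ a \emph{naive fibration} if all $f^N$ are fibrations. These are the maps that lift against a set $\mathcal J$ of trivial cofibrations, namely those induced from generators for the $\dSet^Q$. The naively fibrant objects are those with fillers for the $G$-inner horns. For such an $X$,
\[
\Theta X(\bT)=\Hom(\Omega[T]\times\JJ^\bullet,X^N)
\]
is a derived mapping space in $\dSet^Q$. Segal core inclusions are weak equivalences there \cite[Prop.~3.22]{BP20}, so $\Theta X$ is Segal. It is complete, because $(\Theta X)_H$ is the complete Segal space associated with the quasicategory underlying $X^H$ \cite[Thm.~4.12]{JT07}. The admissible $Q$-trees generate $\dSet^Q$ under homotopy colimits. So a map $f$ of naively fibrant objects is a weak equivalence iff $\Theta f$ is a level equivalence, iff all $f^N$ are weak equivalences.

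It remains to show that a naive fibration $f$ with naively fibrant target is a fibration. Write $f=pi$ with $i$ a trivial cofibration and $p$ a fibration. Write $i=qj$ with $j$ a relative $\mathcal J$-cell complex and $q$ a naive fibration. Then $q$ is a weak equivalence of naively fibrant objects. Hence all $q^N$ are trivial fibrations, and so is $q$. Since $f$ lifts against $j$, it is a retract of the fibration $pq$.
\end{proof}

For finite $G$, with $\HH$ the set of all subgroups, this is the model structure of Theorem~\ref{Per}, as the two have the same cofibrations and fibrant objects.

\section{The Quillen equivalences}\label{S:QE}

This section proves Theorem~\ref{I} in \S\ref{S:V} and Theorem~\ref{III} in \S\ref{S:disc}.

\subsection{The subdivided nerve and the main result}\label{S:V}

We need to resolve each tree by a cell complex in the sense of \S\ref{S:top}. Let $\mathsf{Face}(T)$ be the poset of faces of $T$, regarded as subobjects of $\Omega[T]$. Taking images makes it a functor of $T\in\Omega$. Define
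\[
V(T)=\bigcup_{S_0<\dots<S_k}\Omega[S_0]\times\Delta^k\ \subseteq\ \Omega[T]\times|\mathsf{Face}(T)|,
\]
where $\Delta^k$ is the simplex of the given chain. Sending a face to its root extends affinely to a natural map $\rho\colon|\mathsf{Face}(T)|\to\Delta^T$. For $Y\in\dTop^G$ we put
\[
V^*Y(T)=\dTop(V(T),Y),\qquad(g\cdot f)(x,t)=g(\rho t)\,f(x,t)\quad\text{for }g\in\underline G(T).
\]
This defines $V^*\colon\dTop^G\to\dSet^G$, with a left adjoint $V_!$. Since $(V^*Y)^N=V^*(Y^N)$, we have $V_!\Ind A=G\times_HV(A)$, where $V$ is extended to dendroidal sets by colimits. The map $\rho$ induces transformations $V_!\to\delta_!$ and $\delta^*\to V^*$.

\begin{lemma}\label{V}
The maps $V_!D\bT\to\delta_!D\bT\to\Omega[\bT]$ are homotopy equivalences. The functor $V_!$ sends each boundary inclusion to a finite composite of cell attachments.
\end{lemma}

\begin{proof}
Contracting $|\mathsf{Face}(T)|$ linearly to its top vertex deforms $V(T)$ equivariantly onto $\Omega[T]$. This gives the first claim.

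For $A\subseteq\Omega[T]$, we claim that $V(A)$ is the subcomplex of $V(T)$ given by the chains with $\Omega[S_k]\subseteq A$. This holds by definition if $A$ is empty or a face. Otherwise write $A=A'\amalg_{\partial\Omega[S]}\Omega[S]$, with $S$ a maximal face of $A$, and induct on the number of faces.

Thus $V(T)$ is obtained from $V(\partial\Omega[T])$ by attaching a copy of $\Omega[S_0]\times(\partial\Delta^k\to\Delta^k)$ for each chain ending in $T$. The stabilizer $K\le H$ of a chain acts trivially on $\Delta^k$, and $(K,S_0)$ is admissible. So each orbit of chains contributes one cell.
\end{proof}

By Lemma~\ref{closure}, $V_!X$ is an operad whenever $X$ is cofibrant. The adjunction of Theorem~\ref{I} is obtained by restricting $V^*$ to $\tOp^G$ and composing $V_!$ with the reflection, which has no effect for such $X$.

\begin{proof}[Proof of Theorem~\ref{I}]
We work under Convention~\ref{conv}. The model structures are those of Theorems~\ref{tOp} and~\ref{dSet}. By Lemma~\ref{V}, $V_!$ preserves cofibrations, and there is a natural map
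\[
\upsilon X\simeq\hocolim_{D\bT\to X}UV_!D\bT\longrightarrow UV_!X.
\]
It is a level equivalence for $X=D\bT$. By Lemmas~\ref{closure} and~\ref{h}, both sides send coproducts, pushouts along boundary inclusions and transfinite composites of these to homotopy colimits. Induction on the size of $T$ shows that the map is an equivalence on boundaries. It is then one on all cofibrant objects. By Proposition~\ref{ups},
\begin{equation}\label{left}
LUV_!X\simeq L\Theta X\qquad\text{naturally in cofibrant }X.
\end{equation}
So $V_!$ preserves and reflects weak equivalences of cofibrant objects. In particular it sends the $G$-inner horn inclusions and the maps $\underline G/\underline H\times(\eta\to J^1)$ to trivial cofibrations. By Theorems~\ref{Per} and~\ref{dSet}, $V^*$ preserves fibrations between fibrant objects, and the adjunction is Quillen.

Next let $\OO$ be a fibrant operad, and consider the natural map
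\begin{equation}\label{right}
U\OO\longrightarrow\Theta\delta^*\OO\longrightarrow\Theta V^*\OO.
\end{equation}
At $\bT$ it is induced by a map $V_!(D\bT\times\JJ^\bullet)\to\Omega[\bT]\times\Delta^\bullet$. Both sides are cosimplicial resolutions, being images of resolutions under the left Quillen functors $V_!\Ind$ and $F$. In degree $0$ the map is a weak equivalence by Lemma~\ref{V}. Hence \eqref{right} is a level equivalence.

On homotopy categories, \eqref{left} and \eqref{right} give $U\circ\mathbf LV_!\circ\mathbf RV^*\cong U$. By Theorem~\ref{tOp}, $\mathbf LV_!\circ\mathbf RV^*$ is isomorphic to the identity. This forces the derived counit to be invertible \cite[Lemma~A1.1.1]{Joh02}. Since $\mathbf LV_!$ is conservative, the derived unit is invertible too.
\end{proof}

It also follows from \eqref{left} that $L\Theta$ induces an equivalence of $\infty$-categories.

\subsection{The homotopy coherent nerve for discrete groups}\label{S:disc}

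Now let $G$ be a discrete group, and let $\sOp^G$ be the category of $G$-objects in simplicial operads with a set of colors. Call a map a \emph{local fibration} (resp.\ \emph{local equivalence}) if it induces Kan fibrations (resp.\ weak equivalences) on the spaces $\OO(c_1,\dots,c_n;c_0)^\Gamma$. Here $\Gamma$ runs over the admissible graph subgroups that stabilize the profile. A \emph{Dwyer--Kan equivalence} is a local equivalence that is essentially surjective on the homotopy categories of the $\OO^H$, for $H\in\HH$.

For finite $Q$ we use the following facts (\cite{BPa}, \cite[\S4, \S6]{BPb}). The category $\sOp^Q$ has a cofibrantly generated model structure whose weak equivalences are the Dwyer--Kan equivalences, and $W_!\dashv hcN$ is a Quillen adjunction. The generating trivial cofibrations are of two kinds:
\begin{enumerate}
\item[(A1)] maps $Q/K\cdot(\eta\to\mathbb I)$, where $\mathbb I$ is a cofibrant simplicial category on $\{0,1\}$ with weakly contractible mapping spaces;
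\item[(A2)] maps that are the identity on colors and whose right lifting property defines the local fibrations.
\end{enumerate}

\begin{proposition}\label{sOp}
The category $\sOp^G$ has a model structure in which $f$ is a fibration (resp.\ weak equivalence) iff $f^N$ is one in $\sOp^Q$ for every finite subquotient $Q=H/N$. Its weak equivalences are the Dwyer--Kan equivalences.
\end{proposition}

\begin{proof}
The last claim holds because each homomorphism $H\to\Sigma_n$ factors through a finite quotient. For existence, we transfer along the functors $(-)^N$. Fixed points commute with unions of chains, so injective weak equivalences are closed under transfinite composition. It therefore suffices to show that pushouts of the maps induced from (A1) and (A2) are injective weak equivalences.

Suppose that $j\colon\OO\to\OO'$ is the identity on colors and lifts against local fibrations. We use Quillen's path object argument. The functor $R=\Sing|-|$ preserves finite products and all fixed points. So the injection $\OO\to R\OO$ extends to a map $r\colon\OO'\to R\OO$, and $j$ is injective. Now lift against $(R\OO')^{\Delta[1]}\to(R\OO')^{\partial\Delta[1]}$, formed on each space of operations. This shows that $Rj\circ r$ is homotopic to $\OO'\to R\OO'$. By 2-out-of-6, $j$ is a local equivalence. This settles (A2).

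For (A1), factor the map as $G/H\cdot(\eta\to\mathbb I_0\to\mathbb I)$, where $\mathbb I_0$ is the full subcategory on $0$. The simplicial monoid $\mathbb I_0$ is weakly contractible, and it is cofibrant by \cite[Thm.~1.15]{BM13}. So the previous paragraph applies to pushouts of the first factor. A pushout of operads along the full inclusion $\mathbb I_0\to\mathbb I$ adds one color and leaves the old spaces of operations unchanged (\cite[Lemma~1.29]{CM13}, applied in each simplicial degree). Forgetting the action and iterating, a pushout of the second factor is an injective local equivalence. It is essentially surjective, since a subgroup fixing a new color fixes the corresponding copy of $\mathbb I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{III}]
The functor $hcN$ commutes with each $(-)^N$. By the finite case and Theorem~\ref{dSet}, it preserves trivial fibrations and fibrations between fibrant objects. So the adjunction is Quillen.

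Realization and $\Sing$ identify the homotopy theory of $\sOp^G$ with that of topological $G$-operads with discrete colors. By Theorem~\ref{colors}(i), $\OO\mapsto LU|\OO|$ is thus an equivalence of $\infty$-categories onto the complete Segal presheaves. It remains to show that the colimit preserving functor $LU|\mathbf LW_!(-)|$ is an equivalence.

As $G$ is discrete, $D\bT=\Omega[\bT]$ and $\mathcal A=\OF$, and $\pi$ is equivalent to the identity. The equivalence $L\Theta\simeq L\upsilon$ therefore restricts on $\OF$ to $Ly$. By the universal property of presheaves, a colimit preserving functor on the $\infty$-category of $\dSet^G$ is determined by its restriction to $\OF$.

Finally, the natural augmentation $|W_!\Omega[\bT]|\to\Omega[\bT]$ is a level equivalence. Indeed, the nonempty spaces of operations of $W(T)$ are cubes, on which stabilizers act by permuting coordinates. So $LU|\mathbf LW_!(-)|$ also restricts to $Ly$, and is equivalent to $L\Theta$.
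\end{proof}

\section{Homotopy Segal operads have locally fibrant replacements}\label{S:key}

This section proves Lemma~\ref{key}. We resolve $\OO$ by free operads, using May's bar construction \cite{May72}, and insert a Moore path of colors at each edge. Fix $f\colon\fC\to\fD$ as in the lemma.

\subsection{Free operads with paths}

Let $\KK$ be a symmetric sequence of $G$-spaces with colors $\fC$, so that it comes with equivariant maps $\KK(n)\to\fC^{n+1}$. For a tree $T$ we define two spaces.
\begin{itemize}
\item A point of $\KK[T]$ is a coloring of the edges, together with a labeling of the vertices by elements of $\KK$ with matching colors.
\item A point of $\KK_f[T]$ is a labeling of the vertices by elements of $\KK$ and of the edges by Moore paths in $\fD$. Where an edge meets a vertex, the endpoint of its path is the image under $f$ of the corresponding color of the vertex label.
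\end{itemize}
Paths of length zero give a map $\KK[T]\to\KK_f[T]$. For a $G$-tree $\bT$ we write $\KK[\bT]\to\KK_f[\bT]$ for its $H$-fixed points. As $f$ is an equivalence on fixed points, this models the map from the fiber product of the $\KK[\bT_v]$ over the $\fC^{H_e}$ to their homotopy fiber product. We call $\KK$ \emph{homotopy Segal} if it is a weak equivalence for all admissible $\bT$. For operads this agrees with the earlier definition.

The free operad $\FF\KK$ has as operations the isomorphism classes of labelings of the first kind, on trees with numbered leaves. Labelings of the second kind likewise form an operad $\FF_f\KK$ with colors $\fD$, under grafting and concatenation of paths. Substituting trees into vertices makes $\FF_f$ a right module over the monad $\FF$, and $\FF\to\FF_f$ is a map of right modules.

The tree $\eta$ contributes to $\FF_f\KK$ the Moore path category $\mathbb M\fD$. Any operad with colors $\fD$ that receives a color preserving map from $\mathbb M\fD$ is locally fibrant. Indeed, let $x$ be an operation and $(\gamma_1,\dots,\gamma_n;\gamma_0)$ a path starting at its profile. With bars denoting reversed paths,
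\[
t\longmapsto\gamma_0|_{[0,t]}\circ x\circ\big(\overline{\gamma_1|_{[0,t]}},\dots,\overline{\gamma_n|_{[0,t]}}\big)
\]
is an equivariant path lifting function.

Now suppose that $\KK$ maps to a single colored symmetric sequence that is $\Sigma$-free and Hausdorff. A nontrivial automorphism of a tree $S$ fixes some vertex and permutes its inputs nontrivially. So $\Aut(S)$ acts on $\KK[S]$ and $\KK_f[S]$ by covering actions. Substitution of trees gives
\[
\FF\KK(T)=\coprod_{[T\to S]}\KK[S]/A_S.
\]
The sum is over isomorphism classes of tall maps, and $A_S$ is the group of automorphisms of $S$ under $T$. For any $G$-tree $\bT=(H,T)$ we deduce that
\begin{equation}\label{fix}
\Sing\FF\KK(\bT)=\coprod_{[T\to S]}\Big(\coprod_{\bS}\Sing\KK[\bS]\Big)\Big/A_S.
\end{equation}
Here $\bS=(H,S)$ runs over the continuous actions on $S$ that make $T\to S$ equivariant, and $A_S$ acts freely. To see this, lift an $H$-fixed simplex to a simplex $x$ of $\KK[S]$. For $h\in H$, unique lifting gives a unique $\psi(h)\in\Aut(S)$ with $hx=x\psi(h)$, and it extends the action of $h$ on $T$. Uniqueness makes $\psi$ a homomorphism. It is continuous because its finitely many fibers are closed.

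The next construction follows Rubin's construction of $N_\infty$-operads \cite{Rub21}.

\begin{lemma}\label{E}
There is a single colored, $\Sigma$-free, Hausdorff operad $\mathcal E$ such that $\mathcal E(\bT)$ is contractible if $\bT$ is admissible, and empty otherwise.
\end{lemma}

\begin{proof}
Let $\KK(n)=\coprod G\times_H\Sigma_n$, summed over the admissible corollas with $n$ leaves. This single colored sequence is $\Sigma$-free and Hausdorff. A point of $\KK[\bC]$ gives a map from $\bC$ to an admissible corolla. So $\KK[\bS]$ is nonempty iff $\bS$ is admissible. By \eqref{fix}, the same holds for $\FF\KK(\bS)$, and $\FF\KK$ is again $\Sigma$-free and Hausdorff.

Let $\mathcal E$ be the realization of $[k]\mapsto(\FF\KK)^{\times(k+1)}$. It is Hausdorff, as is the realization of any simplicial Hausdorff space \cite{Paz13}. The other claims hold because realization commutes with fixed points and $|Z^{\times(\bullet+1)}|$ is contractible for nonempty $Z$.
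\end{proof}

\subsection{Proof of the replacement lemma}

\begin{lemma}\label{free}
If $\KK$ is homotopy Segal and maps to $\mathcal E$, then $\FF\KK\to\FF_f\KK$ is a level equivalence. In particular, $\FF\KK$ is again homotopy Segal and maps to $\mathcal E$.
\end{lemma}

\begin{proof}
At $(H,\eta)$ the map is $f^H$, so let $T\neq\eta$. A tall map $T\to S$ assigns a subtree of $S$ to each vertex of $T$. We have
\[
\FF_f\KK(T)=\coprod_{[T\to S]}\KK'_f[S]/A_S,
\]
where $\KK'_f[S]$ is defined like $\KK_f[S]$, except that each edge carries a composable string of paths, one for each of these subtrees containing it. Concatenation $\KK'_f[S]\to\KK_f[S]$ is an equivariant homotopy equivalence, as one sees by sliding the break points to the end of each path.

The argument for \eqref{fix} applies equally to $\FF_f\KK$. Quotients of simplicial sets by free actions preserve weak equivalences. So it suffices that each $\KK[\bS]\to\KK_f[\bS]$ be a weak equivalence. If $\bS$ is admissible, this is the hypothesis. Otherwise some $\bS_v$ is not admissible, so $\mathcal E(\bS_v)=\emptyset$ and both spaces are empty. The last claim follows because $\FF_f\KK$ is locally fibrant and $\mathcal E$ is an operad.
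\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $\OO'=\OO\times\mathcal E$. The projection $\OO'\to\OO$ is a level equivalence by Lemma~\ref{E}. Define
\[
B\OO=\big|[k]\mapsto\FF\,\FF^k\OO'\big|,\qquad B_f\OO=\big|[k]\mapsto\FF_f\FF^k\OO'\big|.
\]
By Lemma~\ref{closure} these are operads, with colors $\fC$ and $\fD$, and their values at $\bT$ are the realizations of the degreewise values. The second receives a map from $\mathbb M\fD$, so it is locally fibrant.

The augmentation to $\OO'$ has an extra degeneracy in symmetric sequences. The value of an operad at $\bT$ depends only on its underlying symmetric sequence. Hence $B\OO\to\OO'$ is a level equivalence.

By Lemma~\ref{free} and induction, each $\FF\,\FF^k\OO'\to\FF_f\FF^k\OO'$ is a level equivalence. The unit of $\FF$ is an open and closed embedding, and such embeddings are preserved by $\FF$, by $\FF_f$ and by evaluation at $\bT$. So the degeneracies of both simplicial spaces are closed cofibrations. Realization preserves degreewise weak equivalences of such simplicial spaces (\cite[App.~A]{Seg74}, \cite[Thm.~2.2]{ERW19}). Thus $B\OO\to B_f\OO$ is a level equivalence.
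\end{proof}

\end{document}
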